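\documentclass[10pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{deflemma}[definition]{Definition-Lemma}
\numberwithin{equation}{section}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\MT}{M_{\mathit{TERP}}}
\newcommand{\MTp}{M^{pp}_{\mathit{TERP}}}
\newcommand{\MTfun}{\mathcal{M}_{\mathit{TERP}}}
\newcommand{\MBL}{M_{BL}}
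\newcommand{\MBLp}{M^{pp}_{BL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Classifying spaces of irregular TERP-structures\\ and completeness of their pure polarized part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a classifying space for all TERP-structures of rank $\mu$ with given
topological data, regular singular or not. It is a local complete intersection of
dimension $\mu(\mu+1)/2$ which contains all the compact classifying spaces of Brieskorn
lattices of Hertling and Sevenheck. We prove that their hermitian metric extends to its
pure polarized part and is complete there, and we determine which terms of the metric are
needed for completeness. As an application we obtain a Hartogs theorem for arbitrary
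variations of pure polarized TERP-structures.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{secIntro}

The objects of this paper are TERP-structures. These are holomorphic vector bundles on
$\dC$ with a connection having a pole of order at most two at the origin, a flat real
structure and a flat pairing. They were introduced in \cite{He2} as a framework for the
$tt^*$-geometry of Cecotti and Vafa (\cite{CV}), and the pure polarized ones generalize
polarized Hodge structures. The Fourier-Laplace transform of the Brieskorn lattice of an
isolated hypersurface singularity is a regular singular TERP-structure. When the
singularity is unfolded and the critical values separate, the connection becomes
irregular. Tame functions and quantum cohomology also lead to irregular connections in
general.

Classifying spaces and period maps have been developed in the regular singular case.
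The spaces $\check{D}_{BL}$ of Brieskorn lattices with fixed spectral pairs go back to
\cite{He1}. Hertling and Sevenheck defined a hermitian metric $h$ on their pure polarized
part in \cite{HS2}. This metric is not complete, as the spectrum can jump. In \cite{HS3}
they fixed only a lower bound $\alpha_1$ for the spectrum and obtained a projective
classifying space $\MBL$. Their main result (\cite[theorem 8.6]{HS3}) is that $h$ is
complete on the pure polarized part $\MBLp$. The proof takes place in Grassmannians whose
size is governed by $\alpha_1$, so that it needs both the regularity and the bound.
The moduli spaces of marked (TE)-structures in \cite{He3} are also confined to the regular
singular case, and it is pointed out there that it is not clear how to extend the
underlying notion of family. The asymptotic behavior of irregular variations is well
understood by the work of Mochizuki (\cite{Mo2}), but this does not involve a classifying
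space.

We remove both hypotheses from the completeness theorem. Fix only the topological data,
that is, the flat bundle of rank $\mu$ on $\dC^*$ with its real structure and its pairing
of weight $w$. We show that all TERP-structures with these data are classified by a
complex space $\MT$, in which every $\MBL$ is a closed subspace (theorem \ref{theoSpace}).
The exponential factors and the Stokes data vary on $\MT$, and the factors may coalesce or
be ramified. The metric $h$ extends to the pure polarized part $\MTp$. Our main result,
theorem \ref{theoComplete}, is that \emph{for arbitrary topological data, all closed balls
in $\MTp$ are compact, so that $\MTp$ is complete}. In fact, much smaller metrics have
this property. A tangent vector is a series $\xi=\sum_{k\geq1}\xi_{-k}z^{-k}$ of matrices,
and $h(\xi,\xi)=\sum|\xi_{-k}|^2$. We prove that \emph{the balls of
$\sum a_k|\xi_{-k}|^2$ are relatively compact for all topological data if and only if
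$a_k>0$ for all odd $k$}. No condition on the decay of the $a_k$ is needed.

The space $\MT$ is better behaved than its subspaces $\MBL$, which can be non-reduced and
can have arbitrarily many components (\cite[section 9]{HS3}). By theorem
\ref{theoStructure}, \emph{it is a local complete intersection of pure dimension
$\mu(\mu+1)/2$. It is irreducible if and only if the monodromy differs from
$(-1)^{w+1}\id$. In that case it is reduced, and the semisimple TERP-structures are dense
in it.} Finally, $\MTp$ has an exhaustion function which is strictly plurisubharmonic in
horizontal directions, like that of Griffiths and Schmid for period domains (\cite{GS}).
We deduce a Hartogs theorem for variations of pure polarized TERP-structures. In
particular they extend over subsets of codimension two, which was proved in
\cite[theorem 9.5]{HS3} for regular singular mixed variations with constant spectral pairs.

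We describe TERP-structures by loops of matrices. This point of view is familiar from the
theory of harmonic maps (\cite{DPW}), and Daniel has used it to define an infinite
dimensional period domain for harmonic bundles (\cite{Da}). The difficulty is that $h$ is
only an $L^2$-norm on loops, and that the loops which occur here have essential
singularities instead of being Laurent polynomials of bounded degree. We use the
connection matrix as a substitute for the degree. Its norm turns out to be controlled by
the single coefficient $\xi_{-1}$. As long as this norm is bounded, the condition on the
pole order shows that finitely many coefficients of $\xi$ control all the others.

The paper is organized as follows. Section \ref{secBasics} recalls the definitions.
In section \ref{secSpace} we construct $\MT$, and in section \ref{secStructure} we
determine its dimension and discuss its components. Section \ref{secMetric}, which does
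not depend on section \ref{secStructure}, contains the proof of completeness and treats
the action of the automorphism group. Section \ref{secExApp} gives examples which show
that the results are sharp, and the applications to period maps.

\vspace*{0.4cm}

\textbf{Terminology and Notations:}
Complex spaces are Hausdorff but not necessarily reduced. We write $\Delta_r$ for the open
disc of radius $r$ and $\Delta=\Delta_1$. Complex numbers are ordered lexicographically,
real parts first. Throughout, $n:=\mu(\mu+1)/2$. For $\mu\times\mu$-matrices we put
$\langle a,b\rangle:=\tr(a\overline{b}{}^t)$ and $|a|^2:=\langle a,a\rangle$. For Laurent
series $f=\sum f_kz^k$ and $g=\sum g_kz^k$ of matrices we put
$$
\vartheta f:=z\partial_zf,\qquad f^\dagger(z):=f(-z)^t,\qquad
\overline{f}(z):=\overline{f(1/\overline{z})},\qquad
\langle f,g\rangle:=\sum\langle f_k,g_k\rangle .
$$
The truncations of $f$ are denoted by $[f]_{\leq m}$ and $[f]_{\geq m}$. Frames of vector
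bundles are row vectors of sections.

\section{TERP-structures and adapted frames}
\label{secBasics}

In this section we recall the notions from \cite{He2} and \cite[section 2]{HS3} that we
need, and we express them in terms of matrices.

We fix \emph{topological data} $(H',H'_\dR,\nabla,P,w)$. Here $(H',\nabla)$ is a flat
holomorphic bundle of rank $\mu$ on $\dC^*$ with a flat real structure $H'_\dR$, $w$ is an
integer, and $P:H'_z\times H'_{-z}\to\dC$ is a flat, non-degenerate, $(-1)^w$-symmetric
pairing with values in $i^w\dR$ on $H'_\dR$. The monodromy is denoted by $M_z$. No
assumption is made on its eigenvalues.

\begin{definition}\label{defFunctor}
For a complex space $X$, let $\MTfun(X)$ be the set of isomorphism classes of locally free
sheaves $\cL$ on $\dC\times X$, together with an identification of $\cL_{|\dC^*\times X}$
with the pullback of $H'$, such that $z^2\nabla_z\cL\subset\cL$ and such that $z^{-w}P$
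extends to a non-degenerate pairing on $\cL$. Its elements are called families of
TERP-structures. If $X$ is a manifold and $z\nabla_T\cL\subset\cL$ for all local vector
fields $T$ on $X$, the family is called a variation.
\end{definition}

A general variation of TERP-structures on a manifold is of this form over simply connected
open subsets. Families have no automorphisms, hence $\MTfun$ is a sheaf. The space $\MBL$
represents the subfunctor given by the condition that $\cL$ is contained in the pullback
of the Deligne lattice $V^{\alpha_1}$ (\cite[definition 7.1 and theorem 7.3]{HS3}). The
\emph{pole part} of a TERP-structure $H$, with sheaf of sections $\cH$, is the
endomorphism $\cU=[z^2\nabla_z]$ of $\cH/z\cH$. We call $H$ \emph{semisimple} if $\cU$ has
$\mu$ distinct eigenvalues.

There is a pure polarized TERP-structure of rank one and weight $-w$ with spectral number
$-w/2$. Tensoring with it changes the weight to zero, multiplies $M_z$ by $(-1)^w$ and
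shifts the spectrum by $-w/2$. It has no other effect on what follows. \emph{We therefore
assume $w=0$ in all constructions and proofs.}

A frame $v$ has a Gram matrix $\Gamma_v:=\big(P(v_i(-z),v_j(z))\big)_{ij}$ and a
connection matrix $A_v$, given by $z\nabla_zv=vA_v$. They satisfy
$$
\Gamma_v^\dagger=\Gamma_v,\qquad \Gamma_{vg}=g^\dagger\Gamma_vg,\qquad
A_{vg}=g^{-1}A_vg+g^{-1}\vartheta g .
$$
We call $v$ \emph{orthonormal} if $\Gamma_v=1$. Then $A_v^\dagger=-A_v$, since $P$ is
flat. Every TERP-structure has an orthonormal frame near $z=0$: first arrange
$\Gamma_v(0)=1$, and then replace $v$ by $v\Gamma_v^{-1/2}$.

Complex conjugation followed by radial parallel transport defines an antilinear involution
$\tau:H'_z\to H'_{1/\overline z}$. Gluing $H$ to its conjugate by means of $\tau$ gives a
bundle $\widehat H$ on $\dP^1$. One calls $H$ \emph{pure polarized} if $\widehat H$ is
trivial and the hermitian form $P(-,\tau-)$ on $H^0(\dP^1,\widehat H)$ is positive
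definite. The following is a form of \cite[theorem 2.19]{He2}.

\begin{deflemma}\label{lemAdapted}
An adapted frame of a TERP-structure $H$ is an orthonormal frame $e$ of $H$ near the closed
unit disc which is real on $S^1$. It exists if and only if $H$ is pure polarized. It is
then unique up to $O(\mu,\dR)$, it extends to a frame on $\dC$, and
\begin{equation}\label{eqA}
A_e=z^{-1}U-Q-z\overline U,\qquad U^t=U,\qquad Q^t=\overline Q=-Q,
\end{equation}
with constant matrices $U$ and $Q$. In particular, $Q$ is hermitian and $\overline U$ is
the adjoint of $U$.
\end{deflemma}

\begin{proof}
A frame near the closed unit disc is real on $S^1$ if and only if $\tau e=e$, and then it
extends to a global frame of $\widehat H$. Hence adapted frames are the same as global
frames of $\widehat H$ which are fixed by $\tau$ and orthonormal for $P(-,\tau-)$. This
gives all statements except \eqref{eqA}. As $iz\nabla_z$ is the derivative along $S^1$,
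the matrix $iA_e$ is real on $S^1$, that is, $\overline{A_e}=-A_e$. Moreover $zA_e$ is
holomorphic at $0$ and $A_e^\dagger=-A_e$.
\end{proof}

\section{The classifying space}
\label{secSpace}

We construct charts for $\MTfun$ by combining Birkhoff factorization, which was used for
the spaces $\check D_{BL}$ in \cite[section 3]{HS2}, with the reduction to finite dimension
of Kuranishi and Douady (\cite{Do}).

Let $\cB\subset\cB'$ be the Banach algebras of Laurent series of matrices with the norms
$\sum(1+|k|)2^{|k|}|f_k|$ resp. $\sum2^{|k|}|f_k|$. Their elements are holomorphic for
$\frac12<|z|<2$, and the inclusion is compact. Let $\fg\subset\cB$ and $\fg'\subset\cB'$
be the Lie algebras defined by $f^\dagger=-f$. This condition means that $f_k$ is symmetric
for odd $k$ and skew-symmetric for even $k$. Subscripts, as in $\fg_{\leq-1}$, restrict
the powers of $z$.

Let $H$ be a TERP-structure with an orthonormal frame $v$ on $\Delta_3$, and put $A:=A_v$.
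The real structure plays no role in this section, so that such a frame always exists after
replacing $z$ by a constant multiple. Consider the holomorphic map
$$
F:\fg_{\leq-1}\longrightarrow\fg'_{\leq-2},\qquad F(\xi):=[A_{v\exp\xi}]_{\leq-2}.
$$
We have $F(0)=0$ and $dF_0(\xi)=[\vartheta\xi+[A,\xi]]_{\leq-2}$. Write $\Ob(H)$ for the
space of flat endomorphisms $\Phi$ of $H'$ which are infinitesimal isometries of $P$ and
satisfy $\Phi\cH\subset z^2\cH$.

\begin{lemma}\label{lemFredholm}
The operator $dF_0$ is Fredholm of index $n$, and its cokernel is dual to $\Ob(H)$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto[\vartheta\xi]_{\leq-2}$ is surjective. Its kernel consists of the
$z^{-1}\xi_{-1}$ with $\xi_{-1}$ symmetric and has dimension $n$. The other summand of
$dF_0$ is compact, which proves the first statement.

The bilinear form $(f,\Phi):=\sum\tr(f_{-k}\Phi_k)$ identifies the dual of $\fg'_{\leq-2}$
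with the space of series $\Phi=\sum_{k\geq2}\Phi_kz^k$ with $\Phi^\dagger=-\Phi$ and
$|\Phi_k|=O(2^k)$. For a Laurent polynomial $\xi\in\fg_{\leq-1}$ we have
$(dF_0(\xi),\Phi)=-(\xi,\vartheta\Phi+[A,\Phi])$. The series $\vartheta\Phi+[A,\Phi]$
contains only positive powers of $z$ and changes its sign under $\dagger$. So $\Phi$
annihilates the image of $dF_0$ if and only if $\vartheta\Phi+[A,\Phi]=0$. This says that
$\Phi$ is the matrix of a flat endomorphism near $z=0$, and hence on $\dC^*$.
\end{proof}

Choose a complement $I'$ to the image $I$ of $dF_0$. By the inverse function theorem, a
small open neighborhood $\Omega$ of $0\in\fg_{\leq-1}$ is biholomorphic to an open subset
of $\ker dF_0\times I$ in such a way that the $I$-component of $F$ becomes the second
projection. So $\widetilde S:=\Omega\cap F^{-1}(I')$ is a manifold of dimension
$n+\dim I'$ with tangent space $\ker dF_0$ at $0$. Let $S\subset\widetilde S$ be the
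complex subspace defined by the vanishing of $F:\widetilde S\to I'$. We call $S$ the
\emph{chart of $(H,v)$}.

\begin{theorem}\label{theoSpace}
The functor $\MTfun$ is represented by a complex space $\MT$, and the chart of $(H,v)$ is
an open neighborhood of $H$ in it. In particular, the Zariski tangent space is
\begin{equation}\label{eqTangent}
T_H\MT=\big\{\xi\in\fg_{\leq-1}\;\big|\;[\vartheta\xi+[A_v,\xi]]_{\leq-2}=0\big\},
\end{equation}
and near $H$ the space is given by $\dim\Ob(H)$ equations in $n+\dim\Ob(H)$ variables.
Each $\MBL$ is a closed subspace of $\MT$.
\end{theorem}

\begin{proof}
Consider the subfunctor of those families all of whose members have a frame on $\Delta_2$
which equals $v\exp\xi$ on $\frac12<|z|<2$ for some $\xi\in\Omega$. We show that it is open
and that $S$ represents it.

Put $g:=\exp\xi$ and $A^+:=[A_{vg}]_{\geq-1}$. Then $zA^+$ is holomorphic on
$\Delta_2\times S$. Over $S$ we have $\vartheta g=gA^+-Ag$ for $\frac12<|z|<2$. This
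linear differential equation continues $g$ to an invertible matrix on
$(\Delta_2\setminus\{0\})\times S$, still with $g^\dagger g=1$. Declaring $vg$ to be a
frame along $z=0$ defines a family on $S$.

Conversely, let $\cL\in\MTfun(X)$. Glue $\cL_{|\Delta_3\times X}$ to the trivial bundle on
$(\dP^1\setminus\{0\})\times X$ by means of $v$. By Grauert's theorem, the set of points
of $X$ over which the resulting bundle on $\dP^1$ is trivial is open, and over this set
the bundle is a pullback from the base. So there $\cL$ has a unique frame $vg$ such that
$g$ is holomorphic and invertible on $\dP^1\setminus\{0\}$ and $g(\infty)=1$. Its Gram
matrix $g^\dagger g$ is holomorphic on $\dP^1$, hence equal to $1$. As $g$ is a
holomorphic map to $1+\cB_{\leq-1}$, the condition $g\in\exp\Omega$ is open. Where it
holds, $\log g$ is a morphism to $\Omega$ with $F(\log g)=0$, and so it factors through
$S$. (For non-reduced $X$ these are morphisms in the sense of \cite{Do}; the identities
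can be tested on Artinian subspaces of $X$.) The two constructions are inverse to each
other.

The sheaf $\MTfun$ is thus covered by representable open subfunctors, and the charts glue.
Two families on the same base agree at a point if and only if the base change between
local frames and its inverse have no negative Laurent coefficients there. This is a closed
condition, so $\MT$ is Hausdorff. In the same way, the inclusion $\cL\subset V^{\alpha_1}$
is expressed by the vanishing of Laurent coefficients.
\end{proof}

The proof also shows how to compute tangent vectors. If a deformation of $H$ has
orthonormal frames $v(t)$ with $v(0)=v$ and $\dot v(0)=v\,\Xi$, then its tangent vector in
\eqref{eqTangent} is $[\Xi]_{\leq-1}$.

\section{Dimension and irreducibility}
\label{secStructure}

By theorem \ref{theoSpace}, each component of $\MT$ has dimension at least $n$. To obtain
the opposite inequality we decompose $\MT$ according to the spectrum at infinity of Sabbah
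(\cite{Sa}, see also \cite{HS1}), which is defined for irregular TERP-structures as well.
The way of counting parameters is modeled on the pavings of affine Springer fibres in
\cite{GKM}.

Let $W^\alpha$ be the space of elementary sections of order $\alpha$, that is, the
generalized eigenspace of $z\nabla_z$ with eigenvalue $\alpha$ on the global sections of
$H'$. Then $W:=\bigoplus W^\alpha$ is a free graded $\dC[z,z^{-1}]$-module of rank $\mu$,
and $P$ is a perfect graded pairing on it. The group of graded automorphisms of $(W,P)$ is
$$
G^0=O(W^0)\times \mathit{Sp}(W^{1/2})\times\prod\Gl(W^\alpha),
$$
with one factor $\Gl(W^\alpha)$ for each pair $\pm\alpha$ of classes modulo $\dZ$ with
$2\alpha\notin\dZ$.

Let $\beta=(\beta_1\leq\ldots\leq\beta_\mu)$ be complex numbers with
$\beta_i+\beta_{\mu+1-i}=0$, and let $J:=(\delta_{i+j,\mu+1})_{ij}$. A
\emph{$\beta$-basis} is a basis $s$ of $W$ with $s_i\in W^{\beta_i}$ and $\Gamma_s=J$. We
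consider only the countably many $\beta$ for which one exists. The set $\Sigma_\beta$ of
$\beta$-bases is a principal homogeneous space under $G^0$.

Give $z^k$ times the $(i,j)$-th elementary matrix the \emph{weight} $k+\beta_i-\beta_j$.
The anti-involution $f^\sharp:=Jf^\dagger J$ preserves weights. Let $\fl$ be the Lie
algebra of Laurent polynomials with $f^\sharp=-f$, and let $\fl_k^\gamma$ be its part of
degree $k$ in $z$ and of weight $\gamma$. For $f\in\fl$, the matrix $Jf_k$ is symmetric
for odd $k$ and skew-symmetric for even $k$. Therefore
\begin{equation}\label{eqCount}
\dim\fl^\gamma_k=\#\{(i,j)\;|\;i\leq j,\ \beta_i+\beta_j=k-\gamma,\ \textup{and }i\neq j
\textup{ if $k$ is even}\}.
\end{equation}
A $\beta$-basis $s$ identifies the Lie algebra of $G^0$ with $\fl^0$. We have
$A_s=\diag(\beta)+N_s$, where $N_s\in\fl^0$ is the matrix of the nilpotent part $N$ of
$z\nabla_z$. Let $\mathbf P_\beta$ be the algebraic group of matrices $p$ which are
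polynomial in $z$, have only terms of weight $\leq0$ and satisfy $p^\sharp p=1$. Its Lie
algebra is $\fl^{\leq0}_{\geq0}$.

\begin{deflemma}\label{lemFrames}
A $\beta$-frame is a frame $v=sg$ of $H'$ such that $s\in\Sigma_\beta$, all terms of the
Laurent series $g-1$ have negative weight, $\Gamma_v=J$, and $zA_v$ is holomorphic on
$\dC$. It generates a TERP-structure.
\begin{enumerate}
\item Every TERP-structure is generated by a $\beta$-frame for some $\beta$. Its
$\beta$-frames form a free orbit of $\mathbf P_\beta$.
\item The map $v\mapsto(s,A_v-A_s)$ is a bijection from the set of $\beta$-frames to the
variety
$$
Y_\beta:=\Sigma'_\beta\times\fl^{<0}_{\geq-1},\qquad\textup{where }\;
\Sigma'_\beta:=\{s\in\Sigma_\beta\;|\;N_s\in\fl^0_{\geq-1}\},
$$
and $v$ depends holomorphically on the point of $Y_\beta$.
\end{enumerate}
\end{deflemma}

\begin{proof}
1. By the Birkhoff-Grothendieck theorem, the sections of $H$ with moderate growth at
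infinity form a free $\dC[z]$-module, whose bases are frames of $H$. Each non-zero element
has a leading term, its elementary part of highest order. For a basis $v$, let
$s_i\in W^{\beta_i}$ be the leading term of $v_i$. The sum $\sum\beta_i$ is at least the
order of $v_1\wedge\ldots\wedge v_\mu$, which does not depend on the basis, and it lies in
one of finitely many classes modulo $\dZ$. So we can choose $v$ such that this sum is
minimal. Then $s$ is a basis of $W$. Otherwise there would be a homogeneous relation
$\sum c_iz^{k_i}s_i=0$ with all $k_i\geq0$ and with $k_j=0$, $c_j\neq0$ for some $j$, and
replacing $v_j$ by $\sum c_iz^{k_i}v_i$ would decrease $\beta_j$.

The entry $(i,j)$ of $\Gamma_v$ is a polynomial of degree at most $\beta_i+\beta_j$, and
its term of that degree is the corresponding entry of $\Gamma_s$. Hence $\det\Gamma_s$,
a non-zero multiple of $z^{2\sum\beta_i}$, is the top term of the constant $\det\Gamma_v$.
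So $\sum\beta_i=0$. For some permutation $\sigma$ all entries $(i,\sigma(i))$ of
$\Gamma_v$ are non-zero. Then $\beta_i+\beta_{\sigma(i)}\geq0$ for all $i$, and equality
must hold. After reordering we obtain $\beta_i+\beta_{\mu+1-i}=0$.

Now $T:=J\Gamma_v$ lies in the finite dimensional algebra of polynomial matrices with
terms of weight $\leq0$, and $T^\sharp=T$. It is not a zero divisor, hence a unit of this
algebra. So there is a polynomial $p$ in $T$ with $p^2T=1$. Then $p^\sharp=p$ and
$J\Gamma_{vp}=p^\sharp Tp=1$. The leading terms of $vp$ are $sp^0$, where $p^0$ is the part
of $p$ of weight zero. Taking parts of weight zero gives $J\Gamma_{sp^0}=1$, so $vp$ is a
$\beta$-frame. The base change between two $\beta$-frames of $H$ has terms of weight
$\leq0$ and is holomorphic at $0$, so it lies in $\mathbf P_\beta$. Conversely,
$\mathbf P_\beta$ maps $\beta$-frames of $H$ to $\beta$-frames of $H$.

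2. For a $\beta$-frame we have $g^{-1}=g^\sharp$. Hence $A_v=A_s+B$, where all terms of
$B$ have negative weight. As $A_v^\sharp=-A_v$ and $zA_v$ is holomorphic, we get
$(s,B)\in Y_\beta$. Conversely, given $(s,B)\in Y_\beta$, we have to solve
\begin{equation}\label{eqGauge}
\vartheta g+[A_s,g]=gB .
\end{equation}
On matrices of weight $\gamma$, the operator $\vartheta+\ad A_s$ equals $\gamma+\ad N_s$,
which is invertible for $\gamma\neq0$. By descending induction on the weight, there is a
unique formal solution $g$ such that $g-1$ has terms of negative weight, and its
coefficients are holomorphic on $Y_\beta$. The product $gg^\sharp$ solves \eqref{eqGauge}
with $B=0$, so it equals $1$. In the basis $z^{-\lfloor\Re\beta_i\rfloor}s_i$, matrices of
weight $\leq0$ contain no positive powers of $z$. So in this basis \eqref{eqGauge} has a
singularity of the first kind at infinity, and $g$ is a power series in $z^{-1}$. It
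converges by the usual majorant argument (\cite[chapter 4, theorem 3.1]{CL}), locally
uniformly in the parameters, and \eqref{eqGauge} continues it to $\dC^*$.
\end{proof}

We obtain holomorphic maps $f_\beta:Y_\beta\to\MT$ whose images cover $\MT$, and whose
fibres are the orbits of a free algebraic action of $\mathbf P_\beta$.

\begin{theorem}\label{theoStructure}
\begin{enumerate}
\item $\MT$ is a non-empty local complete intersection of pure dimension $\mu(\mu+1)/2$.
It is smooth if $M_z$ has $\mu$ distinct eigenvalues.
\item If $M_z\neq(-1)^{w+1}\id$, then $\MT$ is irreducible and reduced, and the semisimple
TERP-structures form the complement of a nowhere dense analytic subset.
\item If $M_z=(-1)^{w+1}\id$, then $\MT$ is reducible.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For non-empty $Y_\beta$ put
$$
d(\beta):=\dim Y_\beta-\dim\mathbf P_\beta
=\dim\fl^{<0}_{-1}+\dim\fl^0_{\leq-1}-(\dim\Sigma_\beta-\dim\Sigma'_\beta).
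$$
By \eqref{eqCount}, the first summand counts the pairs $i\leq j$ with
$\beta_i+\beta_j>-1$. The second one counts the pairs $i\leq j$ for which
$\beta_i+\beta_j$ is an integer $\leq-1$, which has to be odd if $i=j$. There are $n$ pairs
in all, so $d(\beta)\leq n$. Decompose $Y_\beta$ into $\mathbf P_\beta$-invariant
manifolds on which $f_\beta$ has constant rank. This rank is at most $d(\beta)$. So the
image of $f_\beta$ is a countable union of locally closed submanifolds of dimension at
most $d(\beta)$. It follows that $\dim\MT\leq n$, and by theorem \ref{theoSpace} the space
is a local complete intersection of pure dimension $n$.

There is exactly one tuple with $\beta_1\geq-\frac12$, which we call $\beta^0$. A
$\beta^0$-basis is obtained from dual bases of the $W^{\pm\alpha}$ with
$0\leq\alpha<\frac12$ and from a Lagrangian splitting of $W^{1/2}$. For $\beta^0$ we have
$\fl^0_k=0$ if $|k|\geq2$. So $\Sigma'_{\beta^0}=\Sigma_{\beta^0}$, and $Y_{\beta^0}$ is a
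non-empty manifold.

For $\Phi\in\Ob(H)$ the traces of the powers $\Phi^j$, $j\geq 1$, are constant and vanish
at $z=0$. So $\Phi$ is nilpotent. It commutes with $M_z$, hence it is zero if $M_z$ has
distinct eigenvalues.

2. Suppose that $d(\beta)=n$ and $\beta_1<-\frac12$. Then all pairs $i\leq j$ are counted
above, and $\dim\Sigma'_\beta=\dim\Sigma_\beta$. The pair $(1,1)$ shows that $2\beta_1$ is
an odd integer $\leq-3$. The pairs $(1,j)$ with $\beta_j\leq0$ and the symmetry of $\beta$
then show that all $\beta_j$ lie in $\frac12+\dZ$. Hence $G^0=\mathit{Sp}(W^{1/2})$ is
connected, and $\Sigma'_\beta=\Sigma_\beta$. So the adjoint orbit of $N_s$ lies in
$\fl^0_{\geq-1}$, which is a proper subspace of $\fl^0$ because $\fl^0_{2\beta_1}\neq0$.
The span of this orbit is an ideal of the simple Lie algebra $\fl^0$. Therefore $N=0$ and
$M_z=-\id$, which is excluded.

We have shown that $d(\beta)<n$ for $\beta\neq\beta^0$. The factor $O(W^0)$ meets every
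component of $G^0$, and its matrices lie in $\mathbf P_{\beta^0}$. So the image of
$f_{\beta^0}$ is the image of a connected manifold and lies in one irreducible component
of $\MT$. The remaining images are too small to cover an open subset of another component.
Hence $\MT$ is irreducible. If $H$ is generated by a $\beta^0$-basis, then
$\Ob(H)\subset\fl^0_{\geq2}=0$, since flat endomorphisms preserve each $W^\alpha$. So $H$
is a smooth point. A local complete intersection has no embedded components, hence $\MT$
is reduced.

The discriminant of $\cU$ is a holomorphic function on $\MT$, so it remains to find one
semisimple point. Let $m$ be the multiplicity of $-\frac12$ in $\beta^0$, and fix
$s\in\Sigma_{\beta^0}$. The pole part of $f_{\beta^0}(s,B)$ has the matrix
$U=(A_s+B)_{-1}$. As $B$ varies, $JU$ runs through all symmetric matrices with a fixed
upper left $m\times m$-block $u$, namely that of $J(N_s)_{-1}$. If $2m=\mu$, then
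$N\neq0$, and we can choose $s$ with $u\neq0$ because the orbit of $N_s$ spans $\fl^0$.
Consider the set of those symmetric $m\times m$-matrices which are the upper left block of
a symmetric matrix $JU$ such that $U$ has distinct eigenvalues. It is open. It is invariant
under $u\mapsto a^tua$ for $a\in\Gl(m,\dC)$, since $a$ extends to a block diagonal
isometry of $J$. The cyclic permutation matrix $U$ has distinct eigenvalues, and $JU$ has
the entry $1$ for $i+j\equiv0$ modulo $\mu$ and $0$ elsewhere. So the set contains $0$ if
$2m<\mu$, and it contains a matrix of rank one if $2m=\mu$. In both cases it meets the
closure of the orbit of our block $u$, and so it contains $u$.

3. Here $N=0$, and $\beta=(-\frac32,\ldots,-\frac32,\frac32,\ldots,\frac32)$ satisfies
$d(\beta)=n$. So $f_\beta$ has rank $n$ at a general point. Let $Z\subset\MT$ be the set of
those $H$ which have a non-zero section of order $<-\frac12$ at infinity. It is analytic
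by Grauert's semicontinuity theorem, applied to the extension of the universal family to
$\dP^1$ by the corresponding Deligne lattice. It contains the image of $f_\beta$ and does
not meet that of $f_{\beta^0}$. Hence it is a proper analytic subset of dimension $n$.
\end{proof}

\section{Hermitian metrics and completeness}
\label{secMetric}

Let $\MTp\subset\MT$ be the set of pure polarized TERP-structures. In this section we
define the metric on it, describe its compact subsets, and then prove the main theorem.

We use two factorizations in $\cB$. We have $\fg=\fg_{\leq-1}\oplus\fg_{\geq0}$ and
$\fg=\{\xi+\overline\xi\,|\,\xi\in\fg_{\leq-1}\}\oplus\fg_{\geq0}$. By the inverse function
theorem, every $g\in\cB$ close to $1$ with $g^\dagger g=1$ can therefore be written as
\begin{equation}\label{eqFactor}
g=\exp(\xi)\exp(\eta)\qquad\textup{and as}\qquad g=\exp(\xi'+\overline{\xi'})\exp(\eta'),
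\end{equation}
with small $\xi,\xi'\in\fg_{\leq-1}$ and $\eta,\eta'\in\fg_{\geq0}$ which depend real
analytically on $g$.

\begin{deflemma}\label{lemMetric}
Let $a=(a_k)_{k\geq1}$ be a bounded sequence of non-negative numbers. Describe the tangent
space at a point of $\MTp$ by \eqref{eqTangent}, using an adapted frame, and put
$$
h(\xi,\xi):=\sum_{k\geq1}|\xi_{-k}|^2,\qquad h_a(\xi,\xi):=\sum_{k\geq1}a_k|\xi_{-k}|^2 .
$$
The set $\MTp$ is open, and locally on it the adapted frames can be chosen real
analytically. The form $h$ is locally the restriction of a real analytic hermitian metric
on an ambient manifold. On $\MBLp$ it restricts to the metric of \cite[section 8]{HS3}.
\end{deflemma}

\begin{proof}
The forms do not change under $O(\mu,\dR)$, so they are well defined. Let $e$ be an adapted
frame of $H$, and let $S\subset\widetilde S$ be the chart of $(H,e)$. Apply the second
factorization in \eqref{eqFactor} to $g=\exp\xi$, for $\xi\in\widetilde S$ close to $0$.
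For $\xi\in S$, the frame $e\exp(\xi'+\overline{\xi'})=eg\exp(-\eta')$ is an adapted frame
of the corresponding TERP-structure. This proves the first two statements. In this frame
the tangent vectors of $S$ are given by the complex linear form
$[\exp(\eta')\,g^{-1}dg\,\exp(-\eta')]_{\leq-1}$. It is defined and real analytic on
$\widetilde S$, and it is injective near $0$. Its squared norm is the required ambient
metric. Finally, the metric of \cite{HS3} is obtained by viewing a tangent vector as a map
from $L^{sp}=H^0(\dP^1,\widehat H)$ to the orthogonal sum $\bigoplus_{k\geq1}z^{-k}L^{sp}$.
The matrix of this map in the orthonormal basis $e$ of $L^{sp}$ is $\xi$.
\end{proof}

We write $d_h$ and $d_a$ for the infimum of the lengths of piecewise $C^1$-curves between
two points with respect to $h$ resp. $h_a$. Points in different connected components have
infinite distance. Like the distance of any hermitian metric on a complex space, $d_h$
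induces the given topology (\cite[section 2.3]{Ko}).

Fix a basis $b$ of the fibre of $H'_\dR$ at $z=1$. For an adapted frame $e$, write
$e(1)=bE$ with $E\in\Gl(\mu,\dR)$, and let $U$ and $Q$ be as in \eqref{eqA}. We define two
continuous functions on $\MTp$ by
$$
\nu:=\langle A_e,A_e\rangle^{1/2}=(2|U|^2+|Q|^2)^{1/2},\qquad\rho:=|E|^2+|E^{-1}|^2 .
$$

\begin{lemma}\label{lemCompact}
For every $c>0$ the set $\{\nu\leq c,\ \rho\leq c\}\subset\MTp$ is compact.
\end{lemma}

\begin{proof}
An adapted frame is determined by the triple $(U,Q,E)$, because it is the solution of
$z\nabla_ze=eA_e$ with $e(1)=bE$. The bounds confine this triple to a compact set of
triples with invertible $E$. So it suffices to show that the triples of adapted frames form
a closed set, and that the map from this set to $\MTp$ is continuous.

Let $e_j$ be adapted frames of points $H_j$, whose triples converge to $(U,Q,E)$ with
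$E\in\Gl(\mu,\dR)$. Solutions of linear differential equations depend continuously on the
data. So the $e_j$ converge locally uniformly on $\dC^*$ to a frame $e$ of $H'$. This frame
is orthonormal, it is real on $S^1$, and its connection matrix is
$z^{-1}U-Q-z\overline U$. Hence it generates a TERP-structure $H$ of which it is an adapted
frame. We have $e_j=eg_j$ with $g_j^\dagger g_j=1$ and $g_j\to1$ in $\cB$. Write
$g_j=\exp(\xi_j)\exp(\eta_j)$ as in \eqref{eqFactor}. Then $e\exp\xi_j=e_j\exp(-\eta_j)$ is
a frame of $H_j$ on $\Delta_2$. So $H_j$ is the point $\xi_j$ of the chart of $(H,e)$, and
$\xi_j\to0$.
\end{proof}

It remains to bound $\nu$ and $\rho$ along curves of finite length. Along a $C^1$-curve in
$\MTp$ with velocity $\xi$, choose locally adapted frames $e$ as in lemma \ref{lemMetric},
and put $A=A_e$. Then $\dot e=e\,\Xi$ with $\Xi\in\fg$ and $\overline\Xi=\Xi$. Together
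with the derivative of $z\nabla_ze=eA$ this gives
\begin{equation}\label{eqFlow}
\Xi=\xi+\Xi_0+\overline\xi,\qquad\dot A=\vartheta\Xi+[A,\Xi],\qquad\dot E=E\,\Xi(1),
\end{equation}
where $\Xi_0$ is real and skew-symmetric. The next lemma is the central point of the
proof.

\begin{lemma}\label{lemNu}
Put $R:=2[U,Q]-U$. Along any $C^1$-curve in $\MTp$ we have
\begin{equation}\label{eqNu}
\frac{d}{dt}\nu^2=4\,\Re\langle\xi_{-1},R\rangle,\qquad\textup{and}\qquad
\Big|\frac{d}{dt}\log(1+\nu)\Big|\leq2\,|\xi_{-1}|\quad\textup{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
The scalar product of Laurent series is the $L^2$-product on $S^1$. The operator
$\vartheta$ is self-adjoint for it, and the adjoint of $\ad A$ is $\ad A^*$, where $A^*$
denotes the pointwise adjoint on $S^1$. So \eqref{eqFlow} gives
$$
\frac{d}{dt}\nu^2=2\,\Re\langle\Xi,\vartheta A+[A^*,A]\rangle .
$$
Write $A=L-Q$ with $L=z^{-1}U-z\overline U$. On $S^1$ the matrix $L$ is skew-hermitian, and
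$Q$ is hermitian. Hence $[A^*,A]=[-L-Q,L-Q]=2[L,Q]$. Using $\overline Q=-Q$ we find
$$
\vartheta A+[A^*,A]=z^{-1}R+z\overline R .
$$
This proves the identity. The differences of the eigenvalues of $Q$ are at most
$\sqrt2\,|Q|$. So $|R|\leq2\sqrt2\,|U||Q|+|U|\leq\nu^2+\nu$. The function $\nu$ is locally
Lipschitz along the curve, and we obtain $|\dot\nu|\leq2(1+\nu)|\xi_{-1}|$ almost
everywhere.
\end{proof}

\begin{lemma}\label{lemRho}
Let $m$ be an odd positive integer. At all points of a $C^1$-curve in $\MTp$ at which
$8\nu\leq m$, we have
$$
\sum_{k>m}|\xi_{-k}|\leq|\xi_{-m}|\qquad\textup{and}\qquad
\Big|\frac{d}{dt}\log\rho\Big|\leq8\sum_{k\leq m,\ k\textup{ odd}}|\xi_{-k}| .
$$
\end{lemma}

\begin{proof}
By \eqref{eqTangent} and \eqref{eqA}, we have for all $k\geq2$
$$
k\,\xi_{-k}=[U,\xi_{-k+1}]-[Q,\xi_{-k}]-[\overline U,\xi_{-k-1}] .
$$
Hence $k|\xi_{-k}|\leq2\nu(|\xi_{-k+1}|+|\xi_{-k}|+|\xi_{-k-1}|)$. The sum
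$\sigma:=\sum_{k>m}|\xi_{-k}|$ is finite because $\xi\in\cB$. Summation over $k>m$ gives
$(m+1)\sigma\leq2\nu(3\sigma+|\xi_{-m}|)$. As $m+1-6\nu>2\nu$, the first inequality
follows.

The symmetric part of $\Xi(1)$ is $\Xi^+:=\sum_{k\textup{ odd}}(\xi_{-k}+\overline{\xi_{-k}})$.
With $G:=E^tE$, we get from \eqref{eqFlow} that $\dot\rho=2\tr((G-G^{-1})\Xi^+)$. Since
$\rho=\tr(G+G^{-1})$, this yields $|\dot\rho|\leq4\rho\sum_{k\textup{ odd}}|\xi_{-k}|$. Now
apply the first inequality.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theoComplete}
Let the topological data be arbitrary.
\begin{enumerate}
\item All closed balls of $(\MTp,d_h)$ are compact. In particular, $d_h$ is complete. The
same holds for every closed complex subspace of $\MTp$ with its inner distance.
\item More generally, if $a_k>0$ for all odd $k$, then all balls of $d_a$ are relatively
compact in $\MTp$.
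\end{enumerate}
Conversely, if $a_k=0$ for some odd $k$, then the conclusion of 2. fails for suitable
topological data of rank two.
\end{theorem}

\begin{proof}
We start with 2. Consider the curves of $h_a$-length at most $\ell$ which start at a point
$x$. By lemma \ref{lemNu}, on all of them
$$
1+\nu\leq(1+\nu(x))\exp(2\ell/\sqrt{a_1})=:c .
$$
Choose an odd integer $m\geq8c$. By lemma \ref{lemRho} and the Cauchy-Schwarz inequality,
on all of them
$$
\log\rho\leq\log\rho(x)+8\ell\,\big(a_1^{-1}+a_3^{-1}+\ldots+a_m^{-1}\big)^{1/2}.
$$
So they lie in a fixed compact set by lemma \ref{lemCompact}. Part 1. follows by taking
$a_k=1$, since $d_h$ induces the topology. The inner distance of a closed subspace is at
least $d_h$ and also induces the topology, so its closed balls are compact as well. The
converse is shown in subsection \ref{subsecRankTwo}.
\end{proof}

For the subspaces $\MBLp$ we recover the statement of \cite[theorem 8.6]{HS3}. The next
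result shows that one can also stay within the regular singular TERP-structures and drop
only the bound for the spectrum.

\begin{proposition}\label{propRegular}
The smallest spectral number $\alpha$ of a regular singular, pure polarized
TERP-structure satisfies $\Re(\alpha)-\frac w2\geq1-\mu-\nu$. Hence the union of the spaces
$\MBLp$ over all $\alpha_1$ is a closed analytic subset of $\MTp$, and it is complete for
its inner distance.
\end{proposition}

\begin{proof}
By a theorem of G\'erard and Levelt (\cite{GL}), for a regular singular connection of rank
$\mu$ the lattice $\sum_{j=0}^{\mu-1}(z\nabla_z)^j\cH$ is stable under $z\nabla_z$. So it
contains the elementary parts of all its sections. It contains $\cH$ and is contained in
$z^{1-\mu}\cH$. Its intersection with $W^\alpha$ is non-zero and stable under
$z\nabla_z$. Hence there is a non-zero section $ef$, where $e$ is an adapted frame and
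$f=\sum_{k\geq1-\mu}f_kz^k$ is a column vector, with $\vartheta f+A_ef=\alpha f$. Take the
$L^2$-product with $f$ on $S^1$. As $A_e+Q$ is skew-hermitian there, we get
$$
\Re(\alpha)\langle f,f\rangle=\sum k|f_k|^2-\langle Qf,f\rangle
\geq(1-\mu-\nu)\langle f,f\rangle .
$$
Since $\nu$ is locally bounded, the union coincides locally with one of the sets $\MBLp$.
\end{proof}

The group $G_\dR:=\Aut(H'_\dR,\nabla,P)$ acts on the functor $\MTfun$ and hence on $\MT$.
If $M_z$ preserves a lattice in the space of real multivalued flat sections, its
stabilizer $G_\dZ\subset G_\dR$ is discrete. So the following statement extends
\cite[theorem 8.8]{HS3}.

\begin{corollary}
$G_\dR$ acts properly and by isometries on $\MTp$. The quotient of $\MTp$ by any discrete
subgroup is a complex space which is complete for the induced distance.
\end{corollary}

\begin{proof}
The basis $b$ identifies $G_\dR$ with a closed subgroup of $\Gl(\mu,\dR)$. An element $g$
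maps adapted frames to adapted frames, so it is an isometry. It replaces $E$ by $gE$. If
$\rho\leq c$ at $x$ and at $gx$, then $|g|\leq|gE||E^{-1}|\leq c$ and likewise
$|g^{-1}|\leq c$. So the action is proper, and discrete subgroups act properly
discontinuously. The quotient is a complex space by Cartan's theorem, and its closed balls
are images of closed balls.
\end{proof}

\section{Examples and Applications}
\label{secExApp}

We first discuss examples which show that lemma \ref{lemNu} and theorem \ref{theoComplete}
are sharp. Then we turn to period maps.

\subsection{Examples of small rank}
\label{subsecRankTwo}

Let $w=0$ and $\alpha\in\dR$. Let $H'$ have a frame $s=(s_1,s_2)$ with
$A_s=\diag(\alpha,-\alpha)$, with $\Gamma_s=J$, and with $\overline{s_1}=s_2$ on $S^1$.
Let $k$ be odd and positive, and suppose that $k=1$ or $\alpha=-k/2$. Then the frame
$(s_1+rz^{-k}s_2,\ s_2)$ generates a TERP-structure for every $r\in\dC$, because its Gram
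matrix is $J$ and
$$
(z\nabla_z-\alpha)(s_1+rz^{-k}s_2)=-(2\alpha+k)\,r\,z^{-k}s_2 .
$$
Families of this kind appear in \cite[section 9]{HS3}. For $|r|<1$ put
$$
c:=(1-|r|^2)^{-1/2},\qquad f_1:=c\,(s_1+rz^{-k}s_2),\qquad f_2:=c\,(s_2+\overline rz^ks_1).
$$
Then $s_2=c\,(f_2-\overline rz^kf_1)$, so $f=(f_1,f_2)$ is a frame. It satisfies
$\Gamma_f=J$ and $\overline{f_1}=f_2$ on $S^1$, so it differs from an adapted frame by a
constant unitary matrix. We obtain a disc in $\MTp$. It is not relatively compact, as
$\rho\to\infty$ for $|r|\to1$. The tangent vector $\partial_r$ sends $f_1$ to
$c^2z^{-k}f_2$ and $f_2$ to zero. Hence on this disc
$$
h_a=a_k\,\frac{|dr|^2}{(1-|r|^2)^2}.
$$
If $a_k=0$, the disc has diameter zero. This completes the proof of theorem
\ref{theoComplete}.

For $k=1$ and $\alpha\neq-\frac12$ we have $|U|=|2\alpha+1||r|c^2$. So
$\log(1+\nu)\geq-\log(1-|r|)-O(1)$, whereas the radius from $0$ to $r$ has $h$-length
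$-\frac12\log(1-|r|)+O(1)$. Therefore the constant $2$ in \eqref{eqNu} cannot be lowered.

Let us also compare $\MT$ with two of the spaces $\MBL$ computed in \cite{HS3}. For
$\alpha=0$ there are no non-zero nilpotent flat infinitesimal isometries. So $\MT$ is a
connected manifold of dimension three. It contains the arbitrarily long chains of rational
curves of \cite[subsection 9.3]{HS3}. The first example of \cite[subsection 9.2]{HS3} has
rank three and a monodromy with distinct eigenvalues. There $\MBL$ is a non-reduced surface
with a point of embedding dimension six. By theorem \ref{theoStructure} it lies in a
connected manifold $\MT$ of exactly this dimension.

\subsection{Applications}
\label{subsecApplications}

A variation of TERP-structures on a simply connected manifold $X$ has a holomorphic period
map $\phi:X\to\MT$ by theorem \ref{theoSpace}. We call the maps which arise in this way
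\emph{horizontal}. They are those whose derivatives have the form $\xi=z^{-1}C$. Here $C$
is the matrix of the Higgs field, so that $\phi^*h=|C|^2$ over the pure polarized part.

\begin{theorem}\label{theoLevi}
The function $\Psi:=\nu^2+\rho$ on $\MTp$ is real analytic, and the sets $\{\Psi\leq c\}$
are compact. Every horizontal map $\phi:\Delta\to\MTp$ satisfies
\begin{equation}\label{eqLevi}
\partial_t\partial_{\overline t}(\Psi\circ\phi)\geq h(\phi',\phi')\qquad\textup{and}\qquad
h(\phi'(0),\phi'(0))\leq\sup_\Delta\Psi\circ\phi .
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from lemmas \ref{lemMetric} and \ref{lemCompact}. Along $\phi$
we have $de=e\,\Xi$ with $\Xi=z^{-1}C\,dt+\Xi_0+z\overline C\,d\overline t$, where $C$ is
symmetric and $\Xi_0$ is a real skew-symmetric one-form. The connection $D:=d+\ad\Xi_0$
preserves the scalar product of matrices. Comparing coefficients in
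$d\Xi+\Xi\wedge\Xi=0$ and in $dA=\vartheta\Xi+[A,\Xi]$ gives the $tt^*$-equations
(\cite[theorem 2.19]{He2})
\begin{equation}\label{eqTT}
\begin{gathered}
D_{\overline t}C=0,\qquad[D_{\overline t},D_t]=\ad[C,\overline C],\qquad[U,C]=0,\\
D_tU=-(1+q)C,\qquad D_tQ=[\overline U,C],
\end{gathered}
\end{equation}
where $q:=\ad Q$ is self-adjoint. By \eqref{eqNu} we have
$\partial_t\nu^2=2\langle C,R\rangle$ with $R=-(1+2q)U$. Therefore
$$
\partial_{\overline t}\partial_t\nu^2=2\langle C,D_tR\rangle
=2\langle C,(1+2q)(1+q)C\rangle+4\,|[\overline U,C]|^2\geq-\tfrac14|C|^2,
$$
since $(1+2x)(1+x)\geq-\frac18$ for real $x$.

Put $E_+:=E$ and $E_-:=(E^t)^{-1}$. Then $dE_\pm=E_\pm\Xi(\pm1)$. Hence
$\partial_t(E_\pm E_\pm^t)=\pm2E_\pm CE_\pm^t$, and $D_{\overline t}C=0$ gives
$\partial_{\overline t}\partial_t(E_\pm E_\pm^t)=2E_\pm(C\overline C+\overline CC)E_\pm^t$.
With $G=E^tE$ we have $G+G^{-1}\geq2$, and so
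$$
\partial_{\overline t}\partial_t\rho=2\tr\big((G+G^{-1})(C\overline C+\overline CC)\big)
\geq8|C|^2 .
$$
This proves the first inequality. By \eqref{eqTT} we also have
$\partial_{\overline t}\partial_t|C|^2=|D_tC|^2+|[C,\overline C]|^2$, so $|C|^2$ is
subharmonic. The mean value $\psi(r)$ of $\Psi\circ\phi$ on $|t|=r$ therefore satisfies
$(r\psi')'\geq4r|C(0)|^2$. Hence $\psi(r)\geq r^2|C(0)|^2$, which gives the second
inequality.
\end{proof}

The following consequence applies, for instance, to the semi-universal unfolding of an
isolated hypersurface singularity. A related statement for pluriharmonic maps to the
hyperbolic disc is due to Ohsawa (\cite{Oh}).

\begin{corollary}
Consider any variation of TERP-structures on a manifold $X$, and let $X^{pp}\subset X$ be
the open set on which it is pure polarized. Then every curve in $X^{pp}$ which tends to a
point of $X\setminus X^{pp}$ has infinite length with respect to $|C|^2$. If $X$ is Stein,
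then so is $X^{pp}$.
\end{corollary}

\begin{proof}
Let $x$ be a boundary point of $X^{pp}$, and let $\phi$ be the period map on a ball around
$x$. As $\MT$ is Hausdorff and $\phi(x)\notin\MTp$, the point $\phi(y)$ leaves every
compact subset of $\MTp$ for $y\to x$. So the first statement follows from theorem
\ref{theoComplete}. Moreover, $\Psi\circ\phi$ is plurisubharmonic and tends to infinity at
the boundary of $X^{pp}$. Hence $X^{pp}$ is locally Stein. A locally Stein open subset of a
Stein manifold is Stein (\cite{DG}).
\end{proof}

We finish with the extension of variations. The proof of part 1. below follows the method
of Griffiths and Shiffman (\cite{Gr}, \cite{Sh}). Part 2. contains
\cite[theorem 9.5]{HS3}. Part 3. contains the first part of \cite[theorem 9.7]{HS3}, where
$\cU$ is nilpotent. Like that result, it rests on the limit theorem of \cite{HS3} and thus
on \cite{Mo1}.

\begin{theorem}\label{theoHartogs}
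In the following statements, all variations are variations of pure polarized
TERP-structures.
\begin{enumerate}
\item Let $l\geq1$, $0<\varepsilon<1$ and $\Lambda:=\{1-\varepsilon<|t|<1\}$. Every
variation on the Hartogs figure
$(\Delta_\varepsilon^l\times\Delta)\cup(\Delta^l\times\Lambda)$ extends to a variation on
$\Delta^{l+1}$.
\item Let $Z$ be an analytic subset of codimension at least two in a manifold $X$. Every
variation on $X\setminus Z$ extends to a variation on $X$.
\item Let $Z$ be a hypersurface in $X$. A variation on $X\setminus Z$ with trivial local
monodromy around $Z$ extends to a variation on $X$ if and only if the eigenvalues of $\cU$
are bounded near each point of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to extend local period maps holomorphically with values in $\MTp$. Such
extensions are unique and horizontal by the identity theorem.

1. The Hartogs figure is simply connected, so there is a period map $\phi$. Let
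$\Omega\subset\Delta^l$ be the largest open set such that $\phi_{|\Omega\times\Lambda}$
extends to $\Omega\times\Delta$. It is not empty, and we show that it is closed. Let
$y_j\in\Omega$ converge to $y\in\Delta^l$. For $1-\varepsilon<r<1$, the subharmonic
functions $\Psi(\phi(y_j,\cdot))$ are uniformly bounded on $|t|=r$, and hence on
$\Delta_r$. By theorem \ref{theoLevi}, the maps $\phi(y_j,\cdot)$ send $\Delta_r$ into a
fixed compact set and are locally equicontinuous. So a subsequence converges locally
uniformly to a holomorphic map $\phi_0:\Delta\to\MTp$, which equals $\phi(y,\cdot)$ on
$\Lambda$.

Every Stein subvariety of a complex space has a Stein neighborhood (\cite{Siu}). Let $V$
be such a neighborhood of the graph of $\phi_0$ in the reduction of $\Delta\times\MTp$. Fix
$1-\varepsilon<r<r'<1$. For a small ball $D$ around $y$, a large $j$ and a small ball
$D'\subset D$ around $y_j$, the map $(y',t)\mapsto(t,\phi(y',t))$ sends
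$(D'\times\Delta_{r'})\cup(D\times\{r<|t|<r'\})$ to $V$. By the classical Hartogs theorem
for Stein targets it extends to $D\times\Delta_{r'}$. Hence $y\in\Omega$.

2. Every smooth point of $Z$ lies in a polydisc which has a Hartogs figure disjoint from
$Z$. The complement of $Z$ in this polydisc is connected and simply connected. So by 1.
the variation extends over the smooth part of $Z$, and we conclude by induction on
$\dim Z$.

3. The condition is clearly necessary. For the converse, we first show that the eigenvalues
of the Higgs field $C$ in the direction of a coordinate $t$ are of the form
$-\partial_tu$, where $u$ is an eigenvalue of $\cU$. On a dense open set, let $\pi$ be the
projector onto a common generalized eigenspace of the commuting matrices $U$ and $C$, with
eigenvalues $u$ and $\lambda$. The endomorphism $D_t\pi$ interchanges the image and the
kernel of $\pi$, so $\tr((D_t\pi)U)=0$. Also $\tr(\pi[Q,C])=0$, as $\pi$ commutes with $C$.
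By \eqref{eqTT} we get $\partial_t\tr(\pi U)=-\tr(\pi C)$, that is,
$\lambda=-\partial_tu$.

By 2. we may ignore a subset of codimension two. So we can assume that $Z=\{t_1=0\}$ in a
polydisc, and that the bounded eigenvalues $u$ are holomorphic functions of
$t_1^{1/m},t_2,t_3,\ldots$ for some $m$. Then $t_1\partial_{t_1}u$ and $\partial_{t_j}u$,
$j\geq2$, are bounded. Hence the characteristic polynomials of the Higgs field in the
directions $t_1\partial_{t_1}$ and $\partial_{t_j}$ extend holomorphically over $Z$. This
means that the associated harmonic bundle is tame. We now use
\cite[lemma 3.4 and theorem 3.7]{HS3}, which do not assume regular singularities. For a
tame harmonic bundle and trivial monodromy around $Z$, they state that the variation
extends to a family of TERP-structures on $X$ (denoted there by ${}_0\mathcal F$) whose
restriction to $Z$ is pure polarized. The period map of this family is the required
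extension.
\end{proof}

\textbf{Remarks:} Two features of the regular singular theory do not carry over. In rank
one, $\MT$ is the affine line with the coordinate $\cU$, and for the appropriate sign of
$P$ all its points are pure polarized and $h=|d\cU|^2$. So $\MT$ need not be compact, and
period maps are not distance decreasing with respect to the Kobayashi pseudo-distance. The
estimate \eqref{eqLevi} takes the place of the latter property. For the other sign of $P$
the space $\MTp$ is empty. We have not determined for which topological data this happens
in higher rank.

\end{document}
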